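\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Nil}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\dv}{\operatorname{\mathbf{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{Rim-hook insertion for $d$-complete posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A19, 06A07, 16G20}
\keywords{bijection; reverse plane partitions; $d$-complete posets; quiver representations}

\begin{document}

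\begin{abstract}
We extend R.~Sulzgruber's insertion of rim-hooks from Young diagrams to all $d$-complete posets. There is one insertion for each orientation of the Dynkin diagram of the poset. We determine exactly those total orders for which every reverse plane partition is an ordered product of rim-hooks in a unique way. The resulting bijection is given by the Jordan type of a generic nilpotent endomorphism of a quiver representation. It contains the bijections of A.~Garver, R.~Patrias and H.~Thomas for minuscule posets and of B.~Dequ\^ene for Young diagrams. The proof is a dimension count and uses no classification.
\end{abstract}
\maketitle

The generating function for reverse plane partitions of a Young diagram is a product over hooks, by results of R.~Stanley~\cite{Sta} and E.~Gansner~\cite{Gan}. R.~Sulzgruber explained this product by a unique factorisation theorem. He defined a way of inserting a rim-hook $h$ into a reverse plane partition $\pi$, with result $h*\pi$, and proved the following.

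\begin{thm}[\cite{Sul}]\label{thm:sul}
Let $\lambda$ be a partition, and order its rim-hooks reverse lexicographically. Every weakly increasing sequence $h_1\le\dots\le h_s$ of rim-hooks can be inserted, and each reverse plane partition of shape $\lambda$ equals $h_1*\dots*h_s*0$ for exactly one such sequence.
\end{thm}

The product formula holds much more widely. D.~Peterson and R.~Proctor~\cite{Pro2} established it for all \emph{$d$-complete posets}, a class that includes Young diagrams, shifted diagrams, rooted trees and minuscule posets; see also~\cite{NO}. In this paper we show that the factorisation theorem holds for the same class.

A $d$-complete poset $P$ is coloured by the vertices of a forest $\Gamma$, its Dynkin diagram. Choose any orientation $Q$ of $\Gamma$. For subsets $g,h\subseteq P$ set
\[
\langle h,g\rangle=\sum_a h_ag_a-\sum_{a\to b}h_ag_b ,
\]
where $h_a$ is the number of elements of $h$ with colour $a$. A \emph{rim-hook} is an upper set $h$ of $P$ with $\langle h,h\rangle=1$. We define an insertion $h*\pi$ that depends on $Q$ but on no order. It adds one cube to each of $|h|$ distinct stacks of $\pi$, of which $h_a$ have colour $a$, and it moves no other cube. Call a total order on the rim-hooks \emph{admissible} if $\langle h,g\rangle>0$ implies $h\le g$. Our main result is the following.

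\begin{thm}\label{thm:main}
Let $P$ be a $d$-complete poset and $Q$ an orientation of its Dynkin diagram.
\begin{enumerate}[(i)]
\item Admissible orders exist.
\item For an admissible order, every weakly increasing sequence $h_1\le\dots\le h_s$ of rim-hooks can be inserted, and each reverse plane partition of $P$ equals
\[
h_1*\dots*h_s*0
\]
for exactly one such sequence. The resulting bijection $\Phi_Q$ from multi-sets of rim-hooks to reverse plane partitions is the same for all admissible orders.
\item For every other total order, some reverse plane partition of $P$ is not a weakly increasing product of rim-hooks.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:sul} is the case of a Young diagram, one orientation and one admissible order, as we verify in Theorem~\ref{thm:young}. For that orientation the admissible orders are all linear extensions of the inclusion order on rim-hooks. In general, taking generating functions gives
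\[
\sum_\pi\prod_{y\in P}z_{c(y)}^{\pi(y)}=\prod_h\Big(1-\prod_{y\in h}z_{c(y)}\Big)^{-1},
\]
where $c(y)$ is the colour of $y$. This is the Peterson--Proctor product, with its factors indexed by rim-hooks. We do not use that formula in the proof.

\smallskip
Several generalisations of the \emph{bijection} in Theorem~\ref{thm:sul} are known. It is equivalent to a piecewise linear map of I.~Pak~\cite{Pak}, and its Greene--Kleitman invariants were found by A.~Garver and R.~Patrias~\cite{GP}. S.~Nguyen, J.~Vulakh and D.~Woodruff~\cite{NVW} extended Pak's map to all $d$-complete posets. Their map is a composition of toggles and does not build a reverse plane partition hook by hook. Algorithms in the style of A.~Hillman and R.~Grassl~\cite{HG} exist for shifted diagrams and trees~\cite{Sag}, and a framework for such algorithms was presented in~\cite{Num}.

The work closest to ours is that of A.~Garver, R.~Patrias and H.~Thomas~\cite{GPT}. For a minuscule poset and any orientation of its Dynkin diagram, they obtain a bijection from the Jordan type of a generic nilpotent endomorphism of a quiver representation. B.~Dequ\^ene~\cite{Deq1,Deq2} did the same for Young diagrams. We take this construction from them. Their proofs use reflection functors for quivers of finite type, whereas the Dynkin diagram of a $d$-complete poset may be tame or wild. We use instead a quadratic inequality on $P$ and the dimension count that underlies J.~Hua's formula~\cite{Hua}. To our knowledge the extension of their bijection to all $d$-complete posets (Theorem~\ref{thm:bij}), the general insertion, and the description of the admissible orders are new.

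\smallskip
Section~\ref{sec:example} contains an example. Rim-hooks and their insertion are defined in Sections~\ref{sec:colours} and~\ref{sec:insertion}. Jordan types are studied in Section~\ref{sec:jordan} and yield the bijection in Section~\ref{sec:bij}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:fact}. The insertion is defined by ranks of generic matrices. In Section~\ref{sec:conn} we turn it into a purely combinatorial rule for rim-hooks without repeated colours, which covers all Young diagrams, and we treat skew shapes.

\section{Stacking bricks}\label{sec:example}

This section illustrates the insertion on a small poset that is not a Young diagram.

Let $P$ be given by $x_1<x_2<\{x_3,x_4\}<x_5<x_6$, where $x_3$ and $x_4$ are incomparable. Colour $x_1,\dots,x_6$ by $1,2,3,4,2,1$, and let $Q$ have the arrows $1\to2$, $3\to2$ and $4\to2$. The rim-hooks are the six upper sets other than $\emptyset$ and $P$. Writing $h_1h_2h_3h_4$ for the colour counts of $h$, an admissible order is
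\[
1100<1211<1110<1101<1111<1000 .
\]
We record $\pi$ as $(\pi(x_1),\dots,\pi(x_6))$ and insert four rim-hooks, the largest first:
\[
0\xrightarrow{\,1111\,}(0,0,1,1,1,1)\xrightarrow{\,1101\,}(0,0,1,2,2,2)\xrightarrow{\,1110\,}(1,1,2,2,2,2)\xrightarrow{\,1211\,}(1,2,3,3,3,3).
\]
The first two bricks are simply put on top. The third brick is $\{x_3,x_5,x_6\}$, and it breaks. Its cube of colour $3$ stays on $x_3$, at height $1$. No arrow may point from a cube to a higher one, so the cube of colour $2$ slides down to $x_2$, and the cube of colour $1$ follows it to $x_1$. The last brick has two cubes of colour $2$, which come to rest at different heights.

\section{Colours and rim-hooks}\label{sec:colours}

In this section we fix notation and prove the inequality on which the paper rests.

We turn Proctor's posets upside down, so that $(1,1)$ is the minimum of a Young diagram. A $d$-complete poset $P$ comes with a simple graph $\Gamma$ on a set $I$ of colours, a surjection $c:P\to I$ and a vector $\Lambda\in\N^I$ with the following properties. We write $a\sim b$ for adjacent colours.
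\begin{enumerate}[(C1)]
\item Elements with equal or adjacent colours are comparable. If $y$ covers $x$, then $c(x)\sim c(y)$.
\item For every $y\in P$,
\[
\Lambda_{c(y)}+\#\{x<y:c(x)\sim c(y)\}=1+2\,\#\{x<y:c(x)=c(y)\}.
\]
\end{enumerate}
These conditions say that $P$ is the heap of a $\Lambda$-minuscule Weyl group element with $\Lambda$ dominant. That every $d$-complete poset has such a colouring is due to R.~Proctor~\cite{Pro1} and J.~Stembridge~\cite{Ste}; see~\cite[Sec.~2]{NO}. We use nothing else about $P$. For a Young diagram, $c(i,j)=j-i$ and $\Lambda$ is the indicator of the colour $0$.

By (C2), the least element of a colour lies above at most one element of an adjacent colour. Hence $\Gamma$ is a forest: a cycle would contain a colour whose least element lies above the least elements of both its neighbours.

Fix an orientation $Q$ of $\Gamma$. For $\alpha,\beta\in\mathbb Z^I$ set
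\[
\langle\alpha,\beta\rangle=\sum_a\alpha_a\beta_a-\sum_{a\to b}\alpha_a\beta_b,\qquad
(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle,\qquad
q(\alpha)=\langle\alpha,\alpha\rangle .
\]
Only the first of these depends on the orientation. Vectors are compared componentwise.

The \emph{content} of a subset of $P$ is the vector in $\N^I$ that counts its elements of each colour. Each colour class is a chain, so a \emph{filter} (upper set) is determined by its content, and we use the same letter for both. Let $p$ be the content of $P$ and define the linear form
\[
\theta(\gamma)=(p,\gamma)-\Lambda\cdot\gamma .
\]

\begin{lem}\label{lem:quad}
\begin{enumerate}[(i)]
\item If $0\le\delta\le p$ and $\delta\ne0$, then $q(\delta)\ge1$.
\item If $0\le\gamma\le2p$, then $q(\gamma)\ge\theta(\gamma)$. Equality holds if and only if $\gamma$ is the content of a filter.
\end{enumerate}
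\end{lem}

\begin{proof}
For $0\le\delta\le p$ let $D$ consist of the $\delta_a$ least elements of each colour $a$. Sum (C2) over $y\in D$. The right side gives $\sum_a\delta_a^2$. By (C1), the pairs $x<y$ in $D$ with adjacent colours number $\sum_{a\to b}\delta_a\delta_b$. Therefore
\begin{equation}\label{eq:quad}
q(\delta)-\Lambda\cdot\delta=\#\{(x,y):x<y,\ c(x)\sim c(y),\ x\notin D,\ y\in D\}.
\end{equation}
By (C1) this number vanishes exactly when $D$ is a lower set. A non-empty lower set contains a minimal element $y$ of $P$, and $\Lambda_{c(y)}=1$ by (C2). This proves (i).

For (ii) write $\gamma=p-\delta$ and $\delta=\delta^+-\delta^-$, where $0\le\delta^\pm\le p$ have disjoint supports. Since $q(p)=\Lambda\cdot p$ by \eqref{eq:quad},
\[
q(\gamma)-\theta(\gamma)=q(\delta)-\Lambda\cdot\delta
=\big(q(\delta^+)-\Lambda\cdot\delta^+\big)+q(\delta^-)+\Lambda\cdot\delta^--(\delta^+,\delta^-).
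\]
Here $(\delta^+,\delta^-)\le0$, so all four terms are non-negative. By (i) and \eqref{eq:quad} they all vanish exactly when $\delta^-=0$ and $\delta^+$ is the content of a lower set.
\end{proof}

In particular $\theta(F)=q(F)\ge1$ for every non-empty filter $F$. The \emph{rim-hooks} are the filters for which this number is $1$. They do not depend on $Q$. For a Young diagram $\Gamma$ is a path, and a vector $\gamma\ge0$ has $q(\gamma)=1$ exactly when it is the indicator of an interval. So we recover the usual rim-hooks.

A \emph{reverse plane partition} is an order-preserving map $\pi:P\to\N$. Its \emph{layers} are the filters $\pi_k=\{y:\pi(y)\ge k\}$ for $k\ge1$, and its \emph{trace} is the vector $\tr\pi=\sum_k\pi_k$. We write $1_F$ for the indicator function of a filter $F$.

\section{The insertion}\label{sec:insertion}

We now define $h*\pi$.

Representations of $Q$ are finite-dimensional over $\C$, and $\dv M$ denotes the dimension vector of $M$. We use the Krull--Schmidt theorem, the formula
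\begin{equation}\label{eq:euler}
\dim\Hom(X,M)-\dim\Ext^1(X,M)=\langle\dv X,\dv M\rangle,
\end{equation}
and the fact that $\Ext^1(X,-)$ preserves surjections. For a rim-hook $h$, one isomorphism class is dense among the representations of dimension vector $h$ (Lemma~\ref{lem:small} below). We call it $X_h$.

Let $\pi$ be a reverse plane partition. For each colour $a$ let $T_a$ be the vector space with basis $\{y:c(y)=a,\ \pi(y)>0\}$. The \emph{height} of a vector is the largest value of $\pi$ on its support, and the zero vector has height $0$. A representation $T$ of $Q$ on these spaces is \emph{triangular} if none of its maps increases heights. The triangular representations form a vector space $\T_\pi$.

Let $h$ be a rim-hook. Over the open subset of $\T_\pi$ where $\dim\Hom(X_h,T)$ is minimal, the pairs $(T,\varphi)$ with $\varphi\in\Hom(X_h,T)$ form a vector bundle $B$. For $k\ge1$ consider the rank of the composite
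\begin{equation}\label{eq:ranks}
(X_h)_a\xrightarrow{\ \varphi_a\ }T_a\longrightarrow T_a/\{\text{vectors of height less than }k\}.
\end{equation}
Since $B$ is irreducible, all these ranks are maximal on a dense open subset of $B$. Denote the maximal values by $r_k(a)$, and set $r_0(a)=h_a$.

For every colour $a$ and every $k\ge0$, increase $\pi$ by one on the
\[
r_k(a)-r_{k+1}(a)\quad\text{greatest elements of the chain}\quad\{y:c(y)=a,\ \pi(y)=k\}.
\]
If these chains are long enough and the outcome is a reverse plane partition, we say that $h$ \emph{inserts} into $\pi$ and call the outcome $h*\pi$. In that case $\tr(h*\pi)=h+\tr\pi$.

For instance, in the third step of Section~\ref{sec:example} the map $T_3\to T_2$ must be zero, while $T_1\to T_2$ is invertible. So $\varphi$ is non-zero only in colour $3$.

\section{Jordan types}\label{sec:jordan}

In this section we compare two ways of choosing a representation together with a nilpotent endomorphism.

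Let $N=(N_a)_{a\in I}$ be a family of nilpotent operators. Its \emph{type} is the sequence of \emph{layers} $\rho=(\rho_1\ge\rho_2\ge\cdots)$, where $\rho_k(a)$ is the number of Jordan blocks of $N_a$ of size at least $k$. Thus $\rho_1$ is the corank of $N$. Set $q(\rho)=\sum_kq(\rho_k)$. We identify reverse plane partitions with the types all of whose layers are contents of filters. The block sizes in colour $a$ are then the non-zero entries of colour $a$.

Let $M$ be a representation with $s(M)$ indecomposable summands, and let $\Nil(M)$ be the set of its nilpotent endomorphisms. Modulo its radical, $\End(M)$ is a product of matrix algebras whose sizes add up to $s(M)$. An endomorphism is nilpotent exactly when its image in this product is. Hence $\Nil(M)$ is irreducible of codimension $s(M)$ in $\End(M)$; compare~\cite[Sec.~2]{GPT}.

Let $\Nil_\rho(M)\subseteq\Nil(M)$ consist of the endomorphisms of type $\rho$. Exactly one of these sets is dense. Its type $J(M)$ is the \emph{generic type} of $M$, and it maximises the ranks of all $N_a^k$. In particular $\kappa(M)=J(M)_1$ is the least corank of an element of $\Nil(M)$.

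Conversely, fix spaces $V_a$ with nilpotent operators of type $\rho$. The representations on these spaces that commute with the operators form a vector space $E_\rho$. Let $E_\rho(M)$ be the locally closed subset of those isomorphic to $M$.

\begin{lem}\label{lem:dim}
If $\Nil_\rho(M)$ is non-empty, then
\[
\codim_{E_\rho}E_\rho(M)=s(M)-q(\rho)+\codim_{\Nil(M)}\Nil_\rho(M).
\]
In particular $q(J(M))\le s(M)$, with equality if and only if $E_{J(M)}(M)$ is dense in $E_{J(M)}$.
\end{lem}

\begin{proof}
The maps $V_a\to V_b$ that commute with the operators form a space of dimension $\sum_k\rho_k(a)\rho_k(b)$. So the centraliser $G$ of the operators in $\prod_a\operatorname{GL}(V_a)$ satisfies $\dim G-\dim E_\rho=q(\rho)$.

Let $W$ be the variety of families of isomorphisms $M_a\to V_a$ under which the fixed operators pull back to an endomorphism of $M$. It maps onto $\Nil_\rho(M)$ with fibres isomorphic to $G$. It also maps onto $E_\rho(M)$ with fibres isomorphic to $\Aut(M)$. Thus
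\[
\dim\Nil_\rho(M)+\dim G=\dim E_\rho(M)+\dim\Aut(M),
\]
and the claim follows from $\dim\Aut(M)=\dim\Nil(M)+s(M)$.
\end{proof}

\begin{prop}\label{prop:key}
Suppose that $\kappa(M)\le2p$. Then $\theta(\dv M)\le s(M)$. If equality holds, then $J(M)$ is a reverse plane partition and $E_{J(M)}(M)$ is dense in $E_{J(M)}$.
\end{prop}

\begin{proof}
All layers of $\rho=J(M)$ are at most $2p$. Lemmas~\ref{lem:quad} and~\ref{lem:dim} give
\[
\theta(\dv M)=\sum_k\theta(\rho_k)\le\sum_kq(\rho_k)\le s(M),
\]
and they also describe when the two inequalities are tight.
\end{proof}

\begin{lem}\label{lem:small}
\begin{enumerate}[(i)]
\item Let $Z$ be indecomposable with $\kappa(Z)\le p$. Then $\dv Z\le p$, $q(\dv Z)=1$, $\End(Z)=\C$ and $\Ext^1(Z,Z)=0$. The isomorphism class of $Z$ is dense among all representations of its dimension vector, so $\dv Z$ determines $Z$.
\item For each rim-hook $h$ there is an indecomposable representation $X_h$ of dimension vector $h$. It has all the properties listed in (i).
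\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:dim} we have $q(J(Z))\le1$, and by Lemma~\ref{lem:quad}(i) every non-zero layer contributes at least $1$. So there is a single non-zero layer, namely $\dv Z=\kappa(Z)$, and $q(\dv Z)=1$. Hence $\Nil(Z)=\{0\}$, which means $\End(Z)=\C$. Now \eqref{eq:euler} gives $\Ext^1(Z,Z)=0$. The space $E_{J(Z)}$ contains all representations of dimension vector $\dv Z$, so density follows from Lemma~\ref{lem:dim}.

Part (i) applies to every indecomposable summand of a representation of dimension vector $h$. So there are finitely many such representations up to isomorphism, and one of them, say $M$, has a dense class. Lemma~\ref{lem:dim} for $\rho=1_h$ gives $s(M)\le q(h)=1$.
\end{proof}

The last lemma of this section shows that the least corank cannot grow on passing to a summand.

\begin{lem}\label{lem:schur}
Let $Z$ be indecomposable. Then $\kappa(M)\le\kappa(Z\oplus M)$ for every $M$. Equality holds if $Z$ is isomorphic to a summand of $M$.
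\end{lem}

\begin{proof}
Take $N=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Nil(Z\oplus M)$ of least corank. A nilpotent matrix has a kernel vector. So after conjugating by an automorphism we may assume that $A$ and $C$ vanish modulo the radical. Then $D$ is nilpotent.

For generic $\varepsilon\in\C$, replacing $A$ by $A+\varepsilon$ does not increase the corank in any colour. The new corank equals that of the Schur complement $D-C(A+\varepsilon)^{-1}B\in\End(M)$. This endomorphism is congruent to $D$ modulo the radical, so it is nilpotent. Hence $\kappa(M)\le\kappa(Z\oplus M)$.

For the second claim it remains to show that $\kappa(Z\oplus Z\oplus M)\le\kappa(Z\oplus M)$ for every $M$. With $N$ as above, consider
\[
(z_1,z_2,m)\longmapsto(Az_2+Bm,\ z_1,\ Cz_2+Dm).
\]
Its kernel is isomorphic to that of $N$. Modulo the radical it is $(z_1,z_2,m)\mapsto(Bm,z_1,Dm)$, which is nilpotent.
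\end{proof}

\section{The bijection}\label{sec:bij}

We construct $\Phi_Q$ first without reference to the insertion. For a multi-set $t$ of rim-hooks let $M_t=\bigoplus_{h\in t}X_h$. Then $s(M_t)=|t|=\theta(\dv M_t)$.

\begin{thm}\label{thm:bij}
The map $\Phi_Q(t)=J(M_t)$ is a bijection from the multi-sets of rim-hooks to the reverse plane partitions of $P$. If $\pi=\Phi_Q(t)$, then $\tr\pi=\sum_{h\in t}h$, and $E_\pi(M_t)$ is dense in $E_\pi$.
\end{thm}

\begin{proof}
We show by induction on $|t|$ that $J(M_t)$ is a reverse plane partition with the stated density. Suppose that $t$ arises from $t'$ by adding $h$. Extending an endomorphism of $M_{t'}$ by zero gives
\[
\kappa(M_t)\le\kappa(M_{t'})+h\le2p .
\]
So Proposition~\ref{prop:key} applies, with equality. The formula for the trace is clear. Two dense locally closed subsets of $E_\pi$ intersect, so $\pi$ determines $M_t$ and hence $t$. Thus $\Phi_Q$ is injective.

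Now let $\pi$ be any reverse plane partition. Every representation $M$ that occurs in $E_\pi$ has $\kappa(M)\le\pi_1\le p$. By Lemma~\ref{lem:schur}, each of its indecomposable summands $Z$ satisfies the hypothesis of Lemma~\ref{lem:small}(i). Hence only finitely many isomorphism classes occur in $E_\pi$, and $E_\pi(M)$ is dense for one of them. For this $M$, Lemmas~\ref{lem:dim} and~\ref{lem:quad} give
\[
s(M)\le q(\pi)=\theta(\dv M)=\sum_Z\theta(\dv Z)\le\sum_Zq(\dv Z)=s(M).
\]
Equality in the first step means that $\Nil_\pi(M)$ is dense, so $J(M)=\pi$. Equality in the second inequality means that every $\dv Z$ is a rim-hook. So $M\cong M_t$ for some $t$.
\end{proof}

Thus $\Phi_Q^{-1}(\pi)$ is found by decomposing a generic point of $E_\pi$ into indecomposables. In the language of~\cite{GPT}, the direct sums of the $X_h$ form a canonically Jordan recoverable subcategory.

\section{Ordered factorisations}\label{sec:fact}

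In this section we show that $\Phi_Q$ is computed by the insertion. For distinct rim-hooks write $h\rightsquigarrow g$ if $\Hom(X_h,X_g)\ne0$.

\begin{lem}\label{lem:acyclic}
The relation $\rightsquigarrow$ has no cycles.
\end{lem}

\begin{proof}
Let $h_1\rightsquigarrow\dots\rightsquigarrow h_m\rightsquigarrow h_1$ be a shortest cycle, with indices taken modulo $m$. Set $M=\bigoplus_iX_{h_i}$. The cycle has no chords, so a nilpotent endomorphism $N$ of $M$ consists of maps $f_i:X_{h_i}\to X_{h_{i+1}}$. We have $f_{i+1}f_i=0$. For $m\ge3$ this again holds because there are no chords. For $m=2$ the composite is a non-invertible element of $\End(X_{h_i})=\C$. Hence $N^2=0$ and $NM=\bigoplus_i\operatorname{im}f_i$. If $N$ has generic type, then all $f_i$ are non-zero, and so $s(NM)\ge m$.

By Theorem~\ref{thm:bij}, $\pi=J(M)$ is a reverse plane partition with two non-empty layers, and $\theta(\pi_1)+\theta(\pi_2)=m$. Therefore $\theta(\pi_2)\le m-1$.

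Restriction to the images of the nilpotent operators is a linear surjection from $E_\pi$ onto the space of all representations of dimension vector $\pi_2$. Theorem~\ref{thm:bij}, applied to $1_{\pi_2}$, shows that a dense open subset of this space consists of representations with exactly $\theta(\pi_2)$ indecomposable summands. Since $E_\pi(M)$ is dense, some $N$ of generic type satisfies $s(NM)=\theta(\pi_2)<m$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:ext}
If $\Ext^1(X_h,X_g)\ne0$, then $g\rightsquigarrow f\rightsquigarrow h$ for some rim-hook $f$. Consequently, distinct rim-hooks satisfy $h\rightsquigarrow g$ if and only if $\langle h,g\rangle>0$.
\end{lem}

\begin{proof}
Let $0\to X_g\to Y\to X_h\to0$ be a non-split exact sequence. As $\theta(\dv Y)=2$, some indecomposable summand $Z$ of $Y$ has $\theta(\dv Z)\ge1$. We have $\kappa(Z)\le g+h\le2p$. By Proposition~\ref{prop:key}, $\theta(\dv Z)=1$ and $J(Z)$ is a reverse plane partition. So $\kappa(Z)\le p$, and Lemmas~\ref{lem:small} and~\ref{lem:quad} show that $Z\cong X_f$ for a rim-hook $f$.

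If the component $X_g\to Z$ were zero, then $Z$ would map isomorphically onto a summand of $X_h$, hence onto $X_h$. If $Z\to X_h$ were zero, then $Z$ would be a summand of $X_g$, hence equal to it. In both cases the sequence would split. So both maps are non-zero. Neither is an isomorphism, again because the sequence does not split. Since $\End(X_f)=\C$, it follows that $f\ne g,h$.

By Lemma~\ref{lem:acyclic}, the spaces $\Hom(X_h,X_g)$ and $\Ext^1(X_h,X_g)$ are therefore never both non-zero. The last claim now follows from \eqref{eq:euler}.
\end{proof}

The next theorem is the inductive step of the factorisation. For posets, the idea of following a Jordan type as an extremal element is added is explained by T.~Britz and S.~Fomin~\cite{BF}.

\begin{thm}\label{thm:insert}
Fix an admissible order. Let $t$ be a multi-set of rim-hooks, let $\pi=\Phi_Q(t)$, and let $h$ be a rim-hook with $h\le g$ for all $g\in t$. Then $h$ inserts into $\pi$, and $h*\pi=\Phi_Q(t+h)$. Moreover the minimum of $\dim\Hom(X_h,T)$ over $T\in\T_\pi$ is $\langle h,\pi_1\rangle$.
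\end{thm}

\begin{proof}
Write $X=X_h$ and $M=M_t$. By Lemma~\ref{lem:ext} we have $\Ext^1(X,M)=0$, and $\Hom(X_g,X)=0$ for all $g\in t$ other than $h$.

It follows that a nilpotent endomorphism of $M\oplus X$ induces a nilpotent scalar matrix on the quotient formed by all copies of $X$. After a change of basis, the last row of this matrix is zero. So the endomorphism is conjugate to one of the form
\[
N'(m,x)=(Nm+\psi x,\ 0),\qquad N\in\Nil(M),\ \psi\in\Hom(X,M).
\]
Every such $N'$ is nilpotent. The pairs $(N,\psi)$ form an irreducible variety, so to find $J(M\oplus X)$ we may maximise the ranks of the powers of $N'$ over those pairs for which $N$ has type $\pi$.

Choose Jordan bases for such an $N$, with one block of size $\pi(y)$ for each $y\in\pi_1$. A map that commutes with $N$ sends the generator of a block into the kernel of the corresponding power of $N$, and this is the only restriction. Therefore $T=M/NM$ is triangular, and passing to this quotient is a linear surjection $E_\pi\to\T_\pi$. Since $E_\pi(M)$ is dense, the representations $T$ that arise are dense in $\T_\pi$.

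Both $T$ and $NM$ are quotients of $M$, so $\Ext^1(X,T)=\Ext^1(X,NM)=0$. The first equality gives $\dim\Hom(X,T)=\langle h,\pi_1\rangle$, which is the least value allowed by \eqref{eq:euler}. The second shows that every $\varphi:X\to T$ lifts to some $\psi:X\to M$. Thus the pairs $(T,\varphi)$ that arise from pairs $(N,\psi)$ form a dense subset of the bundle $B$ of Section~\ref{sec:insertion}.

For $k\ge1$ the image of $(N')^k$ is $N^kM+N^{k-1}\psi X$. The kernel of the map $T\to N^{k-1}M/N^kM$ induced by $N^{k-1}$ consists of the vectors of height less than $k$. Hence $\rk(N'_a)^k-\rk N_a^k$ is the rank of \eqref{eq:ranks}, and its maximum is $r_k(a)$. For $k=0$ the difference is $h_a=r_0(a)$. Taking differences of consecutive ranks we obtain
\[
J(M\oplus X)_{k+1}=\pi_{k+1}+r_k-r_{k+1}\qquad(k\ge0).
\]
So in colour $a$ exactly $r_k(a)-r_{k+1}(a)$ entries increase from $k$ to $k+1$. By Theorem~\ref{thm:bij} the result is a reverse plane partition of $P$. In particular there are enough entries equal to zero, and the increased entries are at the greatest elements of their chains.
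\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ext} the admissible orders are the total orders extending $\rightsquigarrow$. They exist by Lemma~\ref{lem:acyclic}, which proves (i). Theorem~\ref{thm:insert} and induction give $h_1*\dots*h_s*0=\Phi_Q(\{h_1,\dots,h_s\})$ for every weakly increasing sequence. So (ii) follows from Theorem~\ref{thm:bij}.

For (iii) we start with an observation. We have $h*0=1_h$, and the generic triangular representation for $1_h$ is $X_h$. So if $\Hom(X_g,X_h)=0$, then inserting $g$ into $1_h$ puts all cubes on empty stacks. This succeeds exactly when $g+h$ is the content of a filter $F$, and the result is then $1_F$.

Now suppose that $h\rightsquigarrow g$ but $g<h$. By Lemma~\ref{lem:acyclic} the observation applies to $g*h*0$. Assume that this insertion succeeds, with result $1_F$. Since $\theta(F)=2$, we have $1_F=\Phi_Q(\{g',h'\})$ for two rim-hooks $g',h'$. This type has a single layer, so $X_{g'}\oplus X_{h'}$ has no non-zero nilpotent endomorphism. Hence there are no non-zero maps between its two summands, and $\{g',h'\}\ne\{g,h\}$. By the observation, inserting $g'$ and $h'$ in either order also gives $1_F$.

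Thus, among the weakly increasing sequences of total content $g+h$, either one fails to insert or two give the same result. By Theorem~\ref{thm:bij} the finite number of these sequences equals the number of reverse plane partitions of trace $g+h$. So one of the latter is missed.
\end{proof}

\section{Relation to known bijections}\label{sec:conn}

We first remove the linear algebra from the insertion of \emph{thin} rim-hooks, that is, rim-hooks in which no colour is repeated. All rim-hooks of a Young diagram are thin. The argument is a dimension count in the manner of A.~Schofield~\cite{Sch}.

Let $h$ be thin, and let $S\subseteq I$ be its set of colours. Then $S$ spans a subtree of $\Gamma$, and $X_h$ has identity maps along this subtree. A \emph{cut} of $h$ is a map $\ell:S\to\N$ with $\ell(a)\ge\ell(b)$ for every arrow $a\to b$ inside $S$. Given $\pi$, let $n_a(k)$ be the number of entries of colour $a$ that exceed $k$. Define the \emph{score} of a cut by
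\[
\sigma(\ell)=\sum_{a\in S}\Big(n_a(\ell(a))-\sum_{b:\,a\to b}n_b(\ell(a))\Big),
\]
where the inner sum runs over all arrows of $Q$ leaving $a$.

\begin{prop}\label{prop:thin}
In the situation of Theorem~\ref{thm:insert}, let $h$ be thin. Then there is a pointwise least cut $\ell_0$ of score zero. For each $a\in S$, the insertion of $h$ adds a cube at the greatest element $y$ of colour $a$ with $\pi(y)=\ell_0(a)$.
\end{prop}

\begin{proof}
A homomorphism $X_h\to T$ is a family of vectors $v_a\in T_a$, with $v_a=0$ for $a\notin S$, such that
\begin{equation}\label{eq:thin}
T_{a\to b}(v_a)=v_b\qquad\text{for all arrows }a\to b\text{ with }a\in S.
\end{equation}
Let $\ell_0(a)$ be the height of $v_a$ at a generic point of $B$. Then $\ell_0$ is a cut, and by definition it describes the insertion as claimed.

Let $\ell$ be any cut. If each $v_a$ is restricted to height at most $\ell(a)$, then \eqref{eq:thin} is a linear system with $\sum_{a\in S}\big(n_a(0)-n_a(\ell(a))\big)$ unknowns and $\sum_{a\in S}\sum_{b:\,a\to b}\big(n_b(0)-n_b(\ell(a))\big)$ equations. The difference of these numbers is $\langle h,\pi_1\rangle-\sigma(\ell)$. For generic $T$ the solutions form a subspace of $\Hom(X_h,T)$, which has dimension $\langle h,\pi_1\rangle$. So $\sigma(\ell)\ge0$. If $\sigma(\ell)=0$, then every homomorphism is a solution, and hence $\ell\ge\ell_0$.

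It remains to prove $\sigma(\ell_0)\le0$. Fix vectors $v_a$ of heights exactly $\ell_0(a)$. The triangular maps can send $v_a$ to any vector of height at most $\ell_0(a)$, so the equations above are independent affine conditions on $T$. The pairs $(T,\varphi)$ with heights $\ell_0$ therefore form a variety of dimension $\dim\T_\pi+\langle h,\pi_1\rangle-\sigma(\ell_0)$. It contains a dense open subset of $B$, whose dimension is $\dim\T_\pi+\langle h,\pi_1\rangle$.
\end{proof}

Now let $P$ be a Young diagram $\lambda$, and write $\mathbf ey$, $\mathbf sy$ and $\mathbf wy$ for the east, south and west neighbours of a cell $y$. The greatest cells of the diagonals form the rim of $\lambda$. In the \emph{rim orientation}, every edge of $\Gamma$ points towards the greater of the two corresponding rim cells. So each arrow is either an \emph{east arrow} $a\to a+1$ or a \emph{south arrow} $a+1\to a$. No arrow leaves the set of colours of a rim-hook.

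We recall the definitions of~\cite{Sul} in these terms. In the reverse lexicographic order, $g<h$ if the least colour of $g$ exceeds that of $h$, or if the least colours agree and $g\subsetneq h$. To insert $h$ one increases $\pi$ along a path of $|h|$ cells that starts at the north-east end of $h$. From a cell $y$ of colour $a+1$, the path moves to $\mathbf sy$ if $a+1\to a$ is a south arrow and $\pi(\mathbf sy)=\pi(y)$. Otherwise it moves to $\mathbf wy$. The insertion succeeds if the outcome is a reverse plane partition and $\pi$ is constant across every step of the path that belongs to an east arrow.

\begin{thm}\label{thm:young}
For the rim orientation of a Young diagram, an order is admissible if and only if it extends the inclusion order. In particular the reverse lexicographic order is admissible. Along its weakly increasing sequences, the insertion of Section~\ref{sec:insertion} coincides with that of~\cite{Sul}.
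\end{thm}

\begin{proof}
No arrow leaves $h$ or $g$. So $\langle h,g\rangle=0$ if $h$ and $g$ are disjoint. Otherwise $\langle h,g\rangle$ is $1$ minus the number of edges joining $h\setminus g$ to $h\cap g$. Thus $\langle h,g\rangle>0$ exactly when $h\subseteq g$.

Let $t$, $\pi$ and $h$ be as in Theorem~\ref{thm:insert}, for the reverse lexicographic order. Consider an east arrow $a\to a+1$ inside $h$. A rim-hook that contains the colour $a+1$ but not $a$ is smaller than $h$. So every member of $t$ contains both colours or neither, and $(M_t)_a\to(M_t)_{a+1}$ is an isomorphism. Hence the two diagonals of $\pi$ have the same non-zero entries, and $\pi(y)=\pi(\mathbf ey)$ for all $y$ of colour $a$. For generic $T$, the map $T_a\to T_{a+1}$ is then invertible and preserves heights.

It follows that a solution of \eqref{eq:thin} is determined by a free choice of $v_b$, where $b$ is the largest colour of $h$. One computes $v_{b-1},v_{b-2},\dots$ in turn, by applying the map of a south arrow or the inverse of the map of an east arrow. A generic $v_b$ has maximal height, so the first cube is placed at the north-east end of $h$.

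Suppose that the cube of colour $a+1$ is placed at $y$, the greatest cell of its diagonal with entry $\pi(y)$. Across an east arrow the height is unchanged, so the next cube is placed at $\mathbf wy$, and $\pi(\mathbf wy)=\pi(y)$. Across a south arrow we apply a generic triangular map that is independent of $v_{a+1}$. So the next cube is placed at the greatest cell of colour $a$ whose entry is at most $\pi(y)$. By interlacing, this cell is $\mathbf sy$ if $\pi(\mathbf sy)=\pi(y)$, and $\mathbf wy$ otherwise. In each case the cell exists, because the insertion succeeds by Theorem~\ref{thm:insert}. This is the path described above.
\end{proof}

So Theorem~\ref{thm:main} contains Theorem~\ref{thm:sul}. By construction, $\Phi_Q$ is the map of~\cite{GPT} when $P$ is minuscule, and the map of~\cite{Deq2} when $P$ is a Young diagram. For a linear orientation of a Young diagram it is the Hillman--Grassl correspondence~\cite{GPT,Deq2}. Proposition~\ref{prop:thin} thus gives a single combinatorial rule that computes both classical bijections, each in any of its admissible orders.

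\smallskip
The bijection also restricts to skew shapes, that is, to filters $F$ of $P$. Let $\Delta_Q(F)$ be the family of sets $A$ of rim-hooks for which $\Phi_Q(A)$ vanishes outside $F$.

\begin{cor}\label{cor:skew}
The family $\Delta_Q(F)$ is a simplicial complex. The reverse plane partition $\Phi_Q(t)$ vanishes outside $F$ if and only if the underlying set of $t$ belongs to $\Delta_Q(F)$. Hence, summing over the reverse plane partitions of $F$,
\[
\sum_\pi z^{\tr\pi}=\sum_{A\in\Delta_Q(F)}\ \prod_{h\in A}\frac{z^h}{1-z^h}.
\]
\end{cor}

\begin{proof}
The support of $\Phi_Q(t)$ is the filter of content $\kappa(M_t)$. By Lemma~\ref{lem:schur} this vector depends only on the underlying set of $t$, and it grows with that set.
\end{proof}

For the Hillman--Grassl correspondence a result of this kind is due to A.~Morales, I.~Pak and G.~Panova~\cite{MPP}. A formula for the same generating function in terms of excited diagrams was proved by H.~Naruse and S.~Okada~\cite{NO}, using equivariant $K$-theory.

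We leave two questions open. When a rim-hook repeats a colour, we know no description of its insertion that avoids generic matrices, and it would be desirable to extend Proposition~\ref{prop:thin} to this case. We also do not know for which pairs $(P,Q)$ the map $\Phi_Q$ agrees with the toggle bijection of~\cite{NVW}.

\end{document}
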